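\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\pdb}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Gr}{Gr}
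\DeclareMathOperator{\TW}{TW}

\begin{document}

\title[Smoothing semiregular pairs]{Smoothing semiregular pairs over degenerate Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a degenerate Calabi-Yau variety of dimension $n$ with toroidal crossings. By work of Chan-Ma and Felten, a pair $(X,\fF)$ with $\fF$ locally free is formally smoothable if $\Ext^2(\fF,\fF)_0=0$. We show that for $n\le 4$ it is enough that the logarithmic semiregularity map be injective, and that $\fF$ may be any perfect complex. The same holds in all dimensions when $X$ is log symplectic. The bound is optimal: for every $n\ge5$ we construct a semiregular locally free sheaf on a $d$-semistable Calabi-Yau variety which extends to no smoothing. In any dimension, a semiregular perfect complex extends to a given formal smoothing if and only if its Chern character stays Hodge.
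\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Many Calabi-Yau manifolds are constructed by smoothing a reducible variety $X$ with trivial dualizing sheaf. The method goes back to Friedman \cite{Fr} and Kawamata-Namikawa \cite{KN}. It was extended to toroidal crossing spaces by Felten-Filip-Ruddat \cite{FFR}, using the framework of Chan-Leung-Ma \cite{CLM}. For applications to mirror symmetry one would like to carry a sheaf or a complex on $X$ along with the smoothing.

Chan and Ma \cite[Theorem 1.1]{CM} proved that a pair $(X,\fF)$, with $\fF$ locally free, is formally smoothable if the traceless part $\Ext^2(\fF,\fF)_0$ vanishes and $(X,\det\fF)$ is formally smoothable. For a bounded complex with prescribed local liftings, they obtained Maurer-Cartan solutions under the same hypotheses \cite[Theorem 1.2]{CM}. Felten \cite{Fe} later showed that deformations of $X$ together with a line bundle are unobstructed, so the hypothesis on the determinant is automatic. To our knowledge, the vanishing of $\Ext^2(\fF,\fF)_0$ has remained the best general criterion.

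On a smooth projective variety, such a vanishing can be relaxed to \emph{semiregularity}. By results of Bloch \cite{Bl}, Buchweitz-Flenner \cite{BF} and Pridham \cite{Pr}, a semiregular object follows every deformation along which its Chern character stays Hodge. In the smoothing problem we are free to choose the deformation, and Felten's theorem shows that the condition on the first Chern class can always be met. This suggests the following question: \emph{is every semiregular pair formally smoothable?} We prove that the answer is yes in dimensions at most four, and no in every higher dimension.

\subsection{Main results}
Throughout, $X$ is a connected projective toroidal crossing space over $\C$ of dimension $n$ with $\omega_X\cong\cO_X$. It carries the log structure defined by a simple section, as in \cite[Theorem 1.7]{FFR}. This is the setting of \cite{CM}. It includes all projective normal crossing spaces with $\omega_X\cong\cO_X$ for which $\cT^1_X=\mathcal{E}xt^1(\Omega_X,\cO_X)$ is globally generated.

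Let $W^\bullet$ be the log de Rham complex of $X$ over the standard log point. For a perfect complex $E$, let $\at(E)\in\Ext^1(E,E\otimes W^1)$ be the image of its Atiyah class. The logarithmic semiregularity maps are
\[
\sigma_p:\Ext^2(E,E)\to H^{p+2}(X,W^p),\qquad \sigma_p(a)=\frac1{p!}\tr\big(a\cdot\at(E)^p\big).
\]
We call $E$ \emph{semiregular} if $(\sigma_p)_{p\ge0}$ is injective.

\begin{theorem}\label{thm:main}
Let $E$ be a semiregular perfect complex on $X$. Then $(X,E)$ is formally smoothable in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim X\le4$;
\item[(b)] $X$ is of symplectic type;
\item[(c)] $\sigma_0$ is injective.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)}, the smoothing can be chosen so that all line bundles on $X$ extend to it. In case {\rm(b)}, a single smoothing works for all $E$.
\end{theorem}

The terms in this statement have the following meaning.
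\begin{itemize}
\item A \emph{formal smoothing} of $X$ is a compatible system of thickenings $X_k$ over $\C[q]/(q^{k+1})$ which have the local models prescribed by the log structure, as in \cite{CM}. The pair $(X,E)$ is \emph{formally smoothable} if $E$ extends to a compatible system of perfect complexes on some formal smoothing. Complexes are taken up to quasi-isomorphism, and no local liftings are assumed. Extensions of a locally free sheaf are locally free.
\item $X$ is of \emph{symplectic type} if $W^n$ is generated by a form $\tau^g$ (for $n=2g$) or $\tau^g\wedge\eta$ (for $n=2g+1$), where $\tau\in H^0(W^2)$ and $\eta\in H^0(W^1)$. These are the degenerate analogues of abelian and holomorphic symplectic varieties.
\item The map $\sigma_0$ is the trace, so it is injective when $\Ext^2(E,E)_0=0$. For locally free sheaves, case (c) is the result of \cite{CM,Fe}.
\end{itemize}
Since an ample line bundle extends in cases (a) and (b), the smoothing there comes from a projective family over $\C[[q]]$. Example \ref{ex:four} shows that (a) covers objects with large $\Ext^2(E,E)_0$.

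Theorem \ref{thm:main} rests on a criterion which holds in all dimensions. Along a formal smoothing, the log de Rham cohomology has a canonical trivialization (\S\ref{sec:triv}). We say that $\ch_p(E)$ \emph{stays Hodge} if its constant extension lies in the $p$-th step of the Hodge filtration of every $X_k$.

\begin{theorem}\label{thm:criterion}
Fix a formal smoothing of $X$ and a perfect complex $E$ on $X$.
\begin{enumerate}
\item If $E$ extends to the smoothing, then every $\ch_p(E)$ stays Hodge.
\item Let $J$ be a set of indices such that $(\sigma_p)_{p\in J}$ is injective. If $\ch_{p+1}(E)$ stays Hodge for all $p\in J$, then $E$ extends to the smoothing.
\end{enumerate}
\end{theorem}

Our last result shows that neither the semiregularity nor the dimension bound can be removed from Theorem \ref{thm:main}(a).

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there are a projective simple normal crossing variety $X$ of dimension $n$, with two components, and a locally free sheaf $\fF$ on $X$ with the following properties.
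\begin{enumerate}
\item $\omega_X\cong\cO_X$, $\cT^1_X\cong\cO_{X_{\rm sing}}$, and $H^i(X,\cO_X)=0$ for $0<i<n$.
\item If $\fF$ extends to a flat deformation $X_k$ of $X$ over $\C[q]/(q^{k+1})$, then $X_k$ is locally trivial. In particular $(X,\fF)$ is not formally smoothable, even after a ramified base change.
\item If $n\ge5$, then $\fF$ is semiregular and $\dim\Ext^2(\fF,\fF)=3$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:criterion} is the logarithmic counterpart of the semiregularity theorems of \cite{Bl,BF,Pr}. Pridham also treats singular schemes, in terms of derived de Rham cohomology. We give a direct proof by Chern-Weil theory for curved modules, following an idea of Bandiera-Lepri-Manetti \cite{BLM}. As in \cite{CLM,CM}, Thom-Whitney resolutions take the place of Dolbeault forms.

The main task is then to find a smoothing along which $\ch(E)$ stays Hodge. The trivialization of the cohomology respects products, so the first deviation of the Hodge filtration from a constant one is a derivation of the Hodge cohomology ring. If $X$ is of symplectic type, every such derivation is a contraction with a Kodaira-Spencer class, and can be cancelled by regluing. This gives a smoothing with constant Hodge filtration. In dimensions three and four, we show that either $X$ is of symplectic type or $H^2(\cO_X)=0$. For a fourfold with $H^2(\cO_X)=0$, Serre duality turns semiregularity into the statement that regluing can cancel every obstruction. For smooth fourfolds this use of duality appears in Bae-Kool-Park \cite{BKP}.

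\subsection{Outline of the paper}
The algebra of curved modules is collected in \S\ref{sec:algebra}. In \S\ref{sec:tw} we apply it to thickenings of $X$ and prove Theorem \ref{thm:criterion}. Theorem \ref{thm:main} is proved in \S\ref{sec:smoothing}, and Theorem \ref{thm:sharp} in \S\ref{sec:examples}.

\section*{Notation Summary}
We write $R_k=\C[q]/(q^{k+1})$, and a subscript $k$ denotes an object over $R_k$. When passing from order $k$ to order $k+1$, we put $\eps=q^{k+1}\in R_{k+1}$, so that $q\eps=0$. The sheaf of relative log vector fields is $\Theta=\mathcal{H}om(W^1,\cO_X)$, and $\iota$ denotes contraction. Commutators and traces are taken in the graded sense.

\section{Abstract algebra for curved modules}\label{sec:algebra}

We use the superconnection formalism of Quillen \cite{Qu}, in the algebraic form familiar from Block \cite{Bk}. Let $A=\bigoplus_{p,j\ge0}A^{p,j}$ be a bigraded commutative dg algebra over $\C$. Its differential is $\bd=\partial+\pdb$, with components of bidegrees $(1,0)$ and $(0,1)$. Put $F^pA=A^{\ge p,\bullet}$.

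Let $V$ be a finite-dimensional graded vector space and $P\in\End^0(V)\otimes A^{0,0}$ an idempotent. Set
\[
M=P(V\otimes A^{0,\bullet}),\qquad \End(M)=P(\End(V)\otimes A^{0,\bullet})P.
\]
A \emph{$\pdb$-operator} on $M$ is an operator $\bD=P\pdb+\theta$ with $\theta\in\End^1(M)$. Its square lies in $\End^2(M)$, and $\bD$ is \emph{integrable} if $\bD^2=0$. Both $\bD$ and $\nabla=P\partial$ act on $P(V\otimes A)$. Put $\alpha=[\bD,\nabla]$ and
\begin{equation}\label{eq:ch}
\ch_p(\bD)=\frac1{p!}\tr\big((\bD+\nabla)^{2p}\big)=\frac1{p!}\tr\big((\bD^2+\alpha+\nabla^2)^p\big).
\end{equation}
The summands $\bD^2$, $\alpha$ and $\nabla^2$ have coefficients in $A^{0,\bullet}$, $A^{1,\bullet}$ and $A^{2,\bullet}$ respectively. So if $\bD$ is integrable, then $\ch_p(\bD)$ lies in $F^pA$ and has leading term $\tr(\alpha^p)/p!$.

\begin{lemma}\label{lem:cw}
The form $\ch_p(\bD)$ is closed, and is cohomologous to $\ch_p(P):=\tr(P(\bd P)^{2p})/p!$.
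\end{lemma}

\begin{proof}
Let $\mathbb A_t=P\bd+t\theta$. Then $\mathbb A_1=\bD+\nabla$ and $\mathbb A_0^2=P(\bd P)^2$. The identity $\bd\tr(x)=\tr[\mathbb A_t,x]$ shows that $\tr(\mathbb A_t^{2p})$ is closed, and that its $t$-derivative is $p\,\bd\tr(\theta\mathbb A_t^{2p-2})$.
\end{proof}

Suppose now that $A=A_{k+1}$ is a flat dg algebra over $R_{k+1}$. Write $A_l$ and $M_l$ for the reductions to $R_l$. Let $\bD_k$ be an integrable operator on $M_k$. Lifting $\theta$ gives a $\pdb$-operator $\bD$ on $M_{k+1}$, and $\bD^2=\eps o$ for a unique $o\in\End^2(M_0)$.

\begin{lemma}\label{lem:obs}
The element $o$ is a cocycle in $(\End(M_0),[\bD_0,\cdot])$. It is exact if and only if $\bD_k$ has an integrable lift. Moreover,
\[
\ch_{p+1}(\bD)\equiv\frac{\eps}{p!}\tr(o\,\alpha_0^p)\pmod{F^{p+1}A_{k+1}}.
\]
\end{lemma}

\begin{proof}
We have $[\bD,\bD^2]=0$, and replacing $\bD$ by $\bD+\eps\theta'$ adds $[\bD_0,\theta']$ to $o$. This proves the first two claims. In the expansion of \eqref{eq:ch} for $\ch_{p+1}$, terms with no factor $\eps o$ lie in $F^{p+1}$, and terms with two such factors vanish. A term with exactly one lies in $F^{p+1}$ unless its other $p$ factors all equal $\alpha$. There are $p+1$ such terms, and they have the same trace.
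\end{proof}

\section{Thom-Whitney construction and the Hodge criterion}\label{sec:tw}

\subsection{Log de Rham complexes of thickenings}
For a thickening $X_k$, let $W_k^\bullet$ be its relative log de Rham complex, so that $W_0^\bullet=W^\bullet$. It is the direct image of the usual log de Rham complex of the log smooth locus, whose complement has codimension at least two. Let $\widetilde W_k^\bullet$ be the analogous complex of absolute log forms, which contains $d\log q$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The sheaves $W_k^p$ and $\widetilde W^p_k$ are coherent. The $W_k^p$ are flat over $R_k$ and commute with base change. Also $W_k^0=\cO_{X_k}$ and $W^n\cong\omega_X$. See \cite{FFR}.
\item[(F2)] The $R_k$-modules $H^j(X,W_k^p)$ are free and commute with base change, and the Hodge-de Rham spectral sequence of $W_k^\bullet$ degenerates at $E_1$ \cite[Theorem 1.10]{FFR}.
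\item[(F3)] Adjoin a variable $u$ of degree $0$ with $du=d\log q$. The map $\widetilde W_k^{\bullet,an}[u]\to W^{\bullet,an}$ which kills $u$, $q$ and $d\log q$ is a quasi-isomorphism \cite[Lemma 12.1 and the proof of Theorem 1.10]{FFR}.
\item[(F4)] Near each point of $X$, a formal smoothing with its complexes $W_k^\bullet$ is the $q$-adic completion of a toric local model. The fibers of this model over $q\ne0$ have finite quotient singularities, and on them the log forms are the reflexive differential forms. See \cite[\S6]{FFR} and \cite[\S2]{GS}.
\item[(F5)] The log deformations of $X$ are unobstructed, and so are those of $X$ together with a line bundle \cite{Fe}. Thus every $X_k$ lifts to some $X_{k+1}$, and every line bundle on $X$ extends to some formal smoothing.
\end{enumerate}

Put $H_k=\mathbb H^*(X,W_k^\bullet)$ and $H=H_0$, and let $F$ be the Hodge filtration. By (F2), the $F^pH_k$ are direct summands of the free module $H_k$ and commute with base change. We also have an isomorphism of rings
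\[
\Gr_FH=\sH:=\bigoplus_{p,j}H^j(X,W^p).
\]

\subsection{Thom-Whitney complexes}
Fix a finite affine open cover $U_1,\dots,U_m$ of $X$. For a nonempty set $I$ of indices, let $U_I=\bigcap_{i\in I}U_i$. Let $\mathcal A^\bullet(\Delta_I)$ be the algebra of polynomial differential forms on the simplex with barycentric coordinates $(t_i)_{i\in I}$. For a sheaf $\cG$ of vector spaces, $\TW^j(\cG)$ is the space of families
\[
\varphi_I\in\mathcal A^j(\Delta_I)\otimes\cG(U_I)
\]
which are compatible with restriction to faces. The differential of $\mathcal A^\bullet$ is denoted by $\pdb$.

Polynomial forms on the boundary of a simplex extend to the simplex \cite[Lemma 9.4]{GM}. Hence $\TW^j(\cG)$ has a finite filtration with quotients $\mathcal A^j(\Delta_I,\partial\Delta_I)\otimes\cG(U_I)$. So on quasi-coherent sheaves, $\TW^j$ is exact, preserves $R_k$-flatness and commutes with reduction modulo powers of $q$. The complex $\TW(\cG)$ computes the cohomology of $\cG$, compatibly with products. We set
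\[
A_k^{p,j}=\TW^j(W_k^p),\qquad B_k=\TW(\widetilde W_k^\bullet)[u].
\]
The algebra $A_k$ is of the kind considered in \S\ref{sec:algebra}, and its cohomology is $H_k$.

\subsection{Trivializing the cohomology}\label{sec:triv}
Killing $u$ and $d\log q$ gives a map of dg algebras $B_k\to A_k$. The composite $B_k\to A_0$ is a quasi-isomorphism. This follows from (F3): hypercohomology on the compact space $X^{an}$ commutes with the direct limit over the degree in $u$, and GAGA applies in each bounded degree. We obtain a ring homomorphism $H\cong H^*(B_k)\to H_k$ which lifts the identity. By (F2), it induces a ring isomorphism
\begin{equation}\label{eq:triv}
H\otimes_\C R_k\xrightarrow{\ \sim\ }H_k,
\end{equation}
compatible with reduction. We always identify the two sides. Thus a class $\gamma\in F^pH^{2p}$ stays Hodge if $\gamma\otimes1\in F^pH_k$ for all $k$.

Let $X'$ be a lift of $X_k$ to order $k+1$, and let $(\xi_{ij})$ be a \v Cech cocycle representing $\xi\in H^1(\Theta)$. Regluing the pieces $X'|_{U_i}$ by the log automorphisms $1+\eps\xi_{ij}$ gives another lift $X''$. We call it the \emph{twist} of $X'$ by $\xi$. Let $F'$ and $F''$ be the two Hodge filtrations on $H\otimes R_{k+1}$. The next lemma is a version of Griffiths' formula for the derivative of the period map.

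\begin{lemma}\label{lem:twist}
Let $c\in F''^p$, and let $\bar c\in\Gr^p_FH$ be the class of its reduction. Then $c\equiv\eps\,\iota_\xi\bar c$ modulo $F'^p$.
\end{lemma}

Here $\iota_\xi\bar c$ lies in $F^{p-1}H/F^pH$. The congruence makes sense because $F'^p\cap\eps H=\eps F^pH$.

\begin{proof}
Put $\zeta_{ij}=\eps\xi_{ij}$, and let $\mathcal L$ denote the Lie derivative. A form on $X''|_{U_I}$ is a family $(\omega_i)_{i\in I}$ of forms on $X'|_{U_I}$ with $\omega_j=(1+\mathcal L_{\zeta_{ij}})\omega_i$. Over $\Delta_I$, define
\[
\Phi(\omega)=\sum_{j\in I}t_j\omega_j=\Big(1+\sum_jt_j\mathcal L_{\zeta_{ij}}\Big)\omega_i,
\qquad \kappa=\sum_jdt_j\,\iota_{\zeta_{ij}}.
\]
Both are independent of $i\in I$ and compatible with faces. As $\eps^2=0$, the map $\Phi$ is an isomorphism of bigraded algebras. It commutes with $\partial$, and
\[
\bd\Phi-\Phi\bd=\sum_jdt_j\,\mathcal L_{\zeta_{ij}}=-[\bd,\kappa]
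\]
by Cartan's formula. Hence $\Psi=(1+\kappa)\Phi$ is an isomorphism of dg algebras $A''_{k+1}\to A'_{k+1}$.

The same formulas apply to absolute forms, and they fix $d\log q$. So $\Psi$ lifts to $B''_{k+1}\to B'_{k+1}$ with $\Psi(u)=u$, and this lift commutes with the maps to $A_0$. Therefore $\Psi$ induces the identity of $H\otimes R_{k+1}$. For a cocycle $c\in F^pA''_{k+1}$ we have $\Psi(c)\equiv\kappa\Phi(c)$ modulo $F^pA'_{k+1}$. Since $\sum_jdt_j\otimes\xi_{ij}$ represents $\xi$, the lemma follows.
\end{proof}

\subsection{Perfect complexes as integrable operators}
As $X$ is projective, we may take $E$ to be a bounded complex of locally free sheaves. Choose the cover so that the terms of $E$ are free on each $U_i$. Let $e_{ia}$ be a homogeneous frame on $U_i$, with dual frame $e_i^a$.

Setting $t_i=0$ on $\Delta_I$ for $i\notin I$, we obtain elements $t_ie_{ia}\in\TW^0(E)$ and $t_ie_i^a\in\TW^0(E^\vee)$. Expanding $1=(\sum_it_i)^{m+1}$ gives polynomials $g_i(t)$ with $\sum_ig_it_i^2=1$. Hence
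\[
\mathrm{id}_E=\sum_{i,a}(g_it_ie_{ia})\otimes(t_ie_i^a).
\]
This finite dual basis defines a graded space $V$ and an idempotent $P_0\in\End^0(V)\otimes A_0^{0,0}$. For every complex $\cG$ of quasi-coherent sheaves it gives
\[
\TW(E\otimes\cG)=P_0(V\otimes\TW(\cG)),\qquad
\TW(E^\vee\otimes\cG)=\Hom_{A_0^{0,\bullet}}(\TW(E),\TW(\cG)).
\]
So $M_0=\TW(E)$ is a module as in \S\ref{sec:algebra}. Its total differential $\bD_0$ is an integrable $\pdb$-operator, and $\End(M_0)$ computes $\Ext^*(E,E)$. Since $\nabla$ is a connection on this resolution of $E$, the cocycle $\alpha_0=[\bD_0,\nabla]$ represents $\at(E)$; this fixes our sign convention. The Chern character $\ch_p(E)\in F^pH^{2p}$ is the class of $\ch_p(\bD_0)$.

Idempotents lift along nilpotent surjections. Given thickenings $X_k$, we choose successive lifts $P_k$ of $P_0$, and obtain modules $M_k$.

\begin{lemma}\label{lem:dictionary}
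The complex $E$ extends to a perfect complex on $X_k$ if and only if $\bD_0$ lifts to an integrable operator $\bD_k$ on $M_k$. Compatible operators give compatible extensions.
\end{lemma}

\begin{proof}
Suppose $\bD_k$ is given. Replacing $U_I$ by $U_I\cap U$, for varying open sets $U$, turns $(M_k,\bD_k)$ into a bounded complex $E_k$ of quasi-coherent $R_k$-flat $\cO_{X_k}$-modules. Its reduction is a resolution of $E$. Filtering by powers of $q$ shows that $E_k$ has coherent cohomology. Its derived fibers at closed points are those of $E$. So $E_k$ is perfect, and it is a locally free sheaf if $E$ is one.

Conversely, represent an extension of $E$ by a bounded above complex $K$ of flat quasi-coherent sheaves. This is possible because $X_k$ is Noetherian and separated. Let $N_l=\TW(K\otimes R_l)$, with differential $d_N$. The isomorphism $E\cong K\otimes R_0$ is represented by a chain map $\phi_0:M_0\to N_0$, and composition with $\phi_0$ is a quasi-isomorphism $\End(M_0)\to\Hom(M_0,N_0)$.

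Suppose that for some $l<k$ we have an integrable $\bD_l$ and a chain map $\phi_l:M_l\to N_l$ lifting $\bD_0$ and $\phi_0$. Choose arbitrary lifts $\bD$ and $\phi$ to order $l+1$, using that $M_{l+1}$ is projective. Write
\[
\bD^2=q^{l+1}o,\qquad d_N\phi-\phi\bD=q^{l+1}\psi.
\]
Then $d_N\psi+\psi\bD_0=-\phi_0o$, so $o$ is exact and we may arrange $o=0$. Now $\psi$ is closed. Hence $\psi=\phi_0\theta+d_N\chi-\chi\bD_0$ for some $\chi$ and some closed $\theta$. The pair $(\bD+q^{l+1}\theta,\ \phi-q^{l+1}\chi)$ continues the induction.
\end{proof}

\begin{proposition}\label{prop:hodge}
In $H_k$, the class of $\ch_p(\bD)$ equals $\ch_p(E)\otimes1$ for every $\pdb$-operator $\bD$ on $M_k$. Suppose that $\bD_k$ is an integrable lift of $\bD_0$, and let $o\in\Ext^2(E,E)$ be the obstruction to lifting it over $X_{k+1}$. Then
\begin{equation}\label{eq:hodge}
\ch_{p+1}(E)\otimes1\equiv\eps\,\sigma_p(o)\pmod{F^{p+1}H_{k+1}}.
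\end{equation}
In particular, $\ch_{p+1}(E)\otimes1$ lies in $F^{p+1}H_{k+1}$ if and only if $\sigma_p(o)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cw}, $\ch_p(\bD)$ is cohomologous to $\ch_p(P_k)$. The formula for $\ch_p(P_k)$ also defines a cocycle in $B_k$, whose image in $A_0$ represents $\ch_p(E)$. This proves the first claim, by the definition of \eqref{eq:triv}. Then \eqref{eq:hodge} follows from Lemma \ref{lem:obs}. The last claim holds because $F^{p+1}H_{k+1}\cap\eps H=\eps F^{p+1}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $E$ extends to $X_k$, then there is an integrable $\bD_k$, and $\ch_p(\bD_k)\in F^pA_k$. This gives (1). Under the hypotheses of (2), Proposition \ref{prop:hodge} shows that the obstruction to lifting any integrable $\bD_k$ is killed by $\sigma_p$ for all $p\in J$. So it vanishes. We obtain compatible integrable operators in all orders, and Lemma \ref{lem:dictionary} applies.
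\end{proof}

\section{Smoothing of pairs}\label{sec:smoothing}

\subsection{Duality and hard Lefschetz}
Let $L$ be an ample line bundle on $X$, and put $\ell=\at(L)\in H^1(W^1)$.

\begin{lemma}\label{lem:lefschetz}
The pairings $H^j(W^p)\times H^{n-j}(W^{n-p})\to H^n(W^n)\cong\C$ are perfect. For $p+j\le n$, the map $\ell^{n-p-j}:H^j(W^p)\to H^{n-p}(W^{n-j})$ is bijective.
\end{lemma}

\begin{proof}
By (F5), $L$ extends to some formal smoothing. Grothendieck's existence theorem gives a flat projective scheme $\mathcal X$ over $\C[[q]]$, together with a graded algebra of flat coherent sheaves $\mathcal W^p$ algebraizing the $W_k^p$. Put $K=\C((q))$. Every closed point of $\mathcal X_K$ specializes to a point of $X$, where the completion of $(\mathcal X,\mathcal W^\bullet)$ is that of a local model. By (F4), $\mathcal X_K$ has quotient singularities and $\mathcal W_K^p$ is its sheaf of reflexive $p$-forms. The Hodge theory of projective $V$-manifolds \cite[\S1]{St} gives both assertions for the ring $\bigoplus H^j(\mathcal X_K,\mathcal W^p_K)$.

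By (F2) and the theorem on formal functions, this ring has the same Hodge numbers as $\sH$, and it is the associated graded ring of $(\varprojlim H_k)\otimes K$. So Poincar\'e duality and hard Lefschetz hold in the latter ring. By \eqref{eq:triv} that ring is $H\otimes_\C K$, and by Proposition \ref{prop:hodge} the Lefschetz class is $\ch_1(L)\otimes1$. Hence both properties hold in $H$.

The resulting isomorphisms $H^r\to(H^{2n-r})^\vee$ and $H^r\to H^{2n-r}$ respect the Hodge filtrations, with the usual shifts. Corresponding steps of the filtrations have equal dimensions, since this is so for $\mathcal X_K$. Therefore these maps induce isomorphisms on $\Gr_F$.
\end{proof}

\subsection{Varieties of symplectic type}
The next lemma uses the $\mathfrak{sl}_2$-action of a symplectic form, which is familiar from hyperk\"ahler geometry; see \cite{LL}.

\begin{lemma}\label{lem:derivation}
Let $X$ be of symplectic type and let $r\ge1$. Let $\delta$ be a derivation of $\sH$ which maps each $H^j(W^p)$ to $H^{j+r}(W^{p-r})$. If $r\ge2$, then $\delta=0$. If $r=1$, then $\delta=\iota_\xi$ for some $\xi\in H^1(\Theta)$.
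\end{lemma}

\begin{proof}
Suppose first that $n=2g$. On the log smooth locus $\tau$ is nondegenerate. So multiplication by $\tau$ is the raising operator of an $\cO_X$-linear $\mathfrak{sl}_2$-action on $\bigoplus W^p$, in which $W^p$ has weight $p-g$. The action extends to $X$ by direct image, and passes to $\sH$ and $\End(\sH)$. In $\End(\sH)$, the element $\delta$ has weight $-r$. If $\delta\tau=0$, then $\delta$ is killed by the raising operator. A vector of negative weight with this property in a finite-dimensional representation is zero. Thus $\delta$ is determined by $\delta\tau$.

If $r\ge3$, then $\delta\tau=0$ for degree reasons. If $r=2$, then $\delta\tau\in H^2(\cO_X)$ and
\[
0=\delta(\tau^{g+1})=(g+1)\,\tau^g\,\delta\tau.
\]
Since $\tau^g$ generates $W^n$, we get $\delta\tau=0$ again. If $r=1$, the isomorphism $\Theta\cong W^1$ defined by $\tau$ gives $\xi\in H^1(\Theta)$ with $\iota_\xi\tau=\delta\tau$. As $\iota_\xi$ is a derivation, it equals $\delta$.

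If $n$ is odd, replace $W^\bullet$ by $W^\bullet\otimes\Lambda[e]$, where $e$ has degree one. Replace $\tau$ by the nondegenerate form $\tau+\eta\wedge e$, and put $\delta e=0$. The same argument applies. For $r=1$ it gives $\delta=\iota_\xi+a\,\partial/\partial e$ with $\xi\in H^1(\Theta)$ and $a\in H^1(\cO_X)$. Finally $a=0$, because $\delta e=0$.
\end{proof}

\begin{proposition}\label{prop:constant}
If $X$ is of symplectic type, then it has a formal smoothing with $F^pH_k=F^pH\otimes R_k$ for all $p$ and $k$.
\end{proposition}

\begin{proof}
Suppose that $X_k$ has this property, and choose a lift $X'$ by (F5). Lift a homogeneous basis of $H$ adapted to $F$ to a basis adapted to $F'$. This gives a degree-preserving $\phi\in\End(H)$ with
\[
F'^p=(1+\eps\phi)(F^pH\otimes R_{k+1}).
\]
The filtration $F'$ is multiplicative, and \eqref{eq:triv} is a ring isomorphism. Hence
\begin{equation}\label{eq:leibniz}
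\phi(ab)\equiv\phi(a)b+a\phi(b)\pmod{F^{p+p'}H}\qquad(a\in F^pH,\ b\in F^{p'}H).
\end{equation}
Let $r\ge0$ be minimal with $\phi(F^pH)\subset F^{p-r}H$ for all $p$. If $r=0$, we take $X_{k+1}=X'$. Otherwise $\phi$ induces a nonzero map $\delta:\Gr_F^\bullet H\to\Gr_F^{\bullet-r}H$, which is a derivation by \eqref{eq:leibniz}. By Lemma \ref{lem:derivation}, we have $r=1$ and $\delta=-\iota_\xi$ for some $\xi$.

Let $X''$ be the twist of $X'$ by $\xi$. Given $a\in F^pH$, choose $b\in H$ with $a+\eps b\in F''^p$. Modulo $F'^p$, this element equals $\eps(b-\phi a)$. By Lemma \ref{lem:twist} it also equals $\eps\,\iota_\xi\bar a$, which is $-\eps\phi a$. So $b\in F^pH$, and hence $a\in F''^p$. We take $X_{k+1}=X''$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $n\le2$, or if $n\in\{3,4\}$ and $H^2(\cO_X)\ne0$, then $X$ is of symplectic type.
\end{lemma}

\begin{proof}
Let $\Omega$ generate $W^n$. For $n\le2$, take $\eta$ or $\tau$ to be $\Omega$. In general, put $\Theta^p=\mathcal Hom(W^p,\cO_X)$, so that $\pi\mapsto\iota_\pi\Omega$ identifies $\Theta^p$ with $W^{n-p}$. Define
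\[
c:H^0(\Theta^p)\to H^p(\cO_X),\qquad c(\pi)=\iota_\pi(\ell^p)/p!.
\]
Up to signs which depend only on the degrees,
\[
c(\pi\wedge\pi')=\pm c(\pi)c(\pi'),\qquad \ell^p\wedge\iota_\pi\Omega=\pm p!\,c(\pi)\,\Omega.
\]
Indeed, these identities hold for a representative of $\ell$ in $\TW^1(W^1)$, as one checks in a local frame on the dense log smooth locus. The second identity and Lemma \ref{lem:lefschetz} show that $c$ is bijective. By the first identity and Serre duality for $\cO_X$, the wedge product
\[
H^0(\Theta^2)\times H^0(\Theta^{n-2})\to H^0(\Theta^n)=\C
\]
is a perfect pairing of nonzero spaces.

For $n=4$ this pairing is symmetric, so there is $\pi$ with $\pi\wedge\pi\ne0$. Then $\tau=\iota_\pi\Omega$ has as its square a nonzero constant multiple of $\Omega$. For $n=3$, choose $\pi\in H^0(\Theta^2)$ and $v\in H^0(\Theta)$ with $\pi\wedge v\ne0$, and take $\tau=\iota_v\Omega$ and $\eta=\iota_\pi\Omega$.
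\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In case (b), every $\ch_p(E)$ stays Hodge along the smoothing of Proposition \ref{prop:constant}. By Theorem \ref{thm:criterion}, every semiregular perfect complex extends to it. This includes all line bundles, since $\sigma_0$ is bijective for them.

In case (c), choose by (F5) a formal smoothing to which $\det E$ extends. Then $\ch_1(E)=\ch_1(\det E)$ stays Hodge, and we apply Theorem \ref{thm:criterion} with $J=\{0\}$.

In case (a), Lemma \ref{lem:dichotomy} and case (b) leave only $n\in\{3,4\}$ with $H^2(\cO_X)=0$. Then line bundles extend to every formal smoothing. Also $H^n(W^{n-2})=0$ by Lemma \ref{lem:lefschetz}. If $n=3$, all the $\sigma_p$ vanish. So $\Ext^2(E,E)=0$, and $E$ extends to every formal smoothing.

Let $n=4$. Then $\sigma_0=\sigma_2=0$, so $\sigma_1$ is injective. Consider
\[
\beta:H^1(\Theta)\to\Ext^2(E,E),\qquad\beta(\xi)=\iota_\xi\at(E).
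\]
Since $\iota_\xi$ is a derivation which commutes with the trace,
\begin{equation}\label{eq:adjoint}
\tr(a\,\beta(\xi))=\iota_\xi\sigma_1(a),\qquad \sigma_1(\beta(\xi))=\iota_\xi\big(\tfrac12\tr(\at(E)^2)\big).
\end{equation}
The trace pairing on $\Ext^2(E,E)$ is perfect by Serre duality. The contraction pairing between $H^1(\Theta)\cong H^1(W^3)$ and $H^3(W^1)$ is perfect by Lemma \ref{lem:lefschetz}. By the first identity in \eqref{eq:adjoint}, $\beta$ is the transpose of $\sigma_1$. Hence $\beta$ is surjective.

Suppose that $X_k$ and an integrable $\bD_k$ have been constructed. Choose a lift $X'$ of $X_k$ by (F5), and let $o'$ be the obstruction to lifting $\bD_k$ over $X'$. Write $o'=\beta(\xi)$. Let $X''$ be the twist of $X'$ by $\xi$, with obstruction $o''$. By \eqref{eq:hodge}, the element $\ch_2(E)\otimes1-\eps\sigma_1(o'')$ lies in $F''^2$. Applying Lemma \ref{lem:twist} to it, and then \eqref{eq:hodge} for $X'$, gives
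\[
\sigma_1(o')-\sigma_1(o'')=\iota_\xi\big(\tfrac12\tr(\at(E)^2)\big)=\sigma_1(o').
\]
So $o''=0$, and $\bD_k$ has an integrable lift over $X_{k+1}=X''$. Induction and Lemma \ref{lem:dictionary} complete the proof. \qed

\begin{example}\label{ex:four}
Let $C\subset\PP^2$ be a pair of lines and $\lambda\subset\PP^4$ a line. Let $X\subset C\times\PP^4$ be a general divisor of bidegree $(1,5)$ containing $Z=C\times\lambda$. It is a $d$-semistable Calabi-Yau fourfold with $H^2(\cO_X)=0$. As $H^2(\cO_Z)=H^0(\omega_Z)=0$, we have
\[
\Ext^2(\cO_Z,\cO_Z)=H^1(N_{Z/X})=\operatorname{coker}\big(H^0(\cO_Z(0,1))^{\oplus3}\to H^0(\cO_Z(1,5))\big).
\]
This space is traceless and has dimension at least $18-6=12$. The map $H^0(\cO_X(1,5))\to H^0(\cO_Z(1,5))$ is onto, so moving $X$ inside $C\times\PP^4$ already makes $\beta$ surjective. By \eqref{eq:adjoint}, $\cO_Z$ is semiregular.
\end{example}

\section{Non-smoothable pairs}\label{sec:examples}

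\subsection{An obstruction to smoothing}
The following lemma is a variant of the familiar obstruction to smoothing a stable map with a contracted component; compare \cite{VZ}.

\begin{lemma}\label{lem:ghost}
Let $Z=Z_1\cup Z_2$ be a simple normal crossing variety with two components and connected double locus $Z_{12}$. Let $s$ be a section of a line bundle $\mathcal M$ on $Z$. Assume that $s$ vanishes identically on $Z_2$, and that $s|_{Z_1}$ vanishes to order one along $Z_{12}$. Let $Z_k$, $k\ge1$, be a flat deformation with formal local equations $xy=q^k$ along $Z_{12}$. If $(\mathcal M,s)$ extends to $Z_k$, then $H^0(Z_2,\mathcal M(Z_{12}))\ne0$.
\end{lemma}

\begin{proof}
At a general point of $Z_{12}$, write the completed local ring as $R_k[[x,y,w]]/(xy-q^k)$. Here $w$ is a tuple of coordinates and $Z_2=\{x=q=0\}$. In a local trivialization, the extended section is $s_k=x\,a(x,w)+b(y,w)$ with $a$ a unit. After inverting $y$ we have $x=q^k/y$ and $x^2=0$. So
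\[
s_k=q^ka(0,w)/y+b(y,w).
\]
This is nonzero, and the coefficient of each power of $q$ has at most a simple pole. Let $j\le k$ be maximal such that $q^j$ divides $s_k$ on $Z\setminus Z_1$. The reduction of $q^{-j}s_k$ is a nonzero section of $\mathcal M$ on $Z_2\setminus Z_{12}$, with at most a simple pole along $Z_{12}$.
\end{proof}

To obtain locally free sheaves, we use kernels of evaluation maps as in \cite{La}.

\begin{lemma}\label{lem:kernel}
Let $G\subset X$ be an effective Cartier divisor and $\cN$ a globally generated line bundle on $G$. Define $\fF$ by the exact sequence
\begin{equation}\label{eq:kernel}
0\to\fF\to H^0(\cN)\otimes\cO_X\to\cN\to0.
\end{equation}
Then $\fF$ is locally free. Suppose that $H^1(\fF^\vee)=0$ and that $\fF$ extends to a flat deformation $X_k$. Then $G$ extends to a flat Cartier divisor $G_k\subset X_k$, and $\cN$ extends to a line bundle on $G_k$ together with all its sections.
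\end{lemma}

\begin{proof}
The sheaf $\cN$ has projective dimension one, so $\fF$ is locally free. Since $H^1(\fF^\vee)=0$, the first map in \eqref{eq:kernel} extends to $X_k$. It is a map of bundles of equal rank whose corank is at most one everywhere. So it is locally equivalent to $\operatorname{diag}(1,\dots,1,f)$, where $f$ lifts an equation of $G$. Its determinant defines $G_k$, and its cokernel is the required extension of $\cN$.
\end{proof}

Each $X$ below has two components meeting in a smooth connected divisor $D$, and $\cT^1_X\cong\cO_D$. Suppose that Theorem \ref{thm:sharp}(2) fails, and take $k$ minimal. Then $X_{k-1}$ is locally trivial. So $X_k$ has local equations $xy=q^kf$, where the functions $f$ define a nonzero global section of $\cT^1_X$. This section vanishes nowhere. After rescaling $x$, we find that
\begin{equation}\label{eq:node}
X_k\text{ has formal local equations }xy=q^k\text{ along }D.
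\end{equation}
The same then holds for every flat Cartier divisor in $X_k$ which is transversal to $D$, and for transversal divisors in such a divisor. To prove (2), it is therefore enough to show that $\fF$ extends to no $X_k$ satisfying \eqref{eq:node}.

\subsection{Construction of the variety for \texorpdfstring{$n\ge3$}{n>=3}}
Let $B=\{x_0x_1=0\}\subset\PP^4$. The curve $C=B\cap\{x_3=x_4=0\}$ consists of two lines $C_1,C_2$ meeting at a point $o$, and $\omega_C=\cO_C(-1)$. Let $\mathbb F$ be the blow-up of $\PP^2$ at a point, with hyperplane class $h$ and exceptional curve $e$. Let $\lambda\in|h-e|$ be a fiber of its ruling. Put $L_1=\cO_B(2)\boxtimes\omega_{\mathbb F}^{-1}$.

\subsubsection*{A surface with two sections}
Let $\Gamma_1\subset C_1\times\mathbb F$ be the graph of an isomorphism $C_1\to\lambda$ which sends $o$ to $\lambda\cap e$. It is the complete intersection of divisors of classes $(0;h-e)$ and $(1;h)$. Since $L_1$ has class $(2;3h-e)$, the sheaf $\mathcal I_{\Gamma_1}\otimes L_1$ is globally generated on $C_1\times\mathbb F$.

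Let $S_1$ be the zero locus of a general section of this sheaf. It is smooth off $\Gamma_1$ by Bertini's theorem. It is smooth along $\Gamma_1$ because a general section of a globally generated rank two bundle on a curve has no zeros. The curve $\Gamma_1$ meets each of $\{o\}\times\mathbb F$ and $C_1\times e$ transversally in one point, so $S_1$ meets both surfaces in smooth curves.

Extend the section generically to $C\times\mathbb F$. By Bertini's theorem again, its zero locus $S=S_1\cup S_2$ is a simple normal crossing surface, and $S_2$ meets $C_2\times e$ in a smooth curve. Each $\Sigma_i=S_i\cap(C_i\times e)$ is a smooth curve of bidegree $(2,1)$, and hence a section of $S_i\to C_i$. The curves $\Gamma_1,\Sigma_1,\Sigma_2$ all meet the double curve transversally at the same point. Thus
\[
\Sigma=\Sigma_1\cup\Sigma_2,\qquad\Gamma=\Gamma_1\cup\Sigma_2
\]
are Cartier divisors on $S$ and sections of $S\to C$. Since $S_2$ is anticanonical in $C_2\times\mathbb F$, we have $\Sigma_2^2=-2$ on $S_2$.

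The ideal sequence of $S$ gives $h^0(\cO_S)=1$, $h^1(\cO_S)=0$ and $h^2(\cO_S)=3$. By adjunction, $\omega_S$ is the pullback of $\cO_C(1)$. Hence $H^0(\omega_S)\to H^0(\omega_S|_\Gamma)$ is onto. As $H^1(\omega_S)=0$, we get $H^1(\omega_S(-\Gamma))=0$. The same holds for $\Sigma$, so by duality
\begin{equation}\label{eq:vanish}
H^1(\cO_S(\Gamma))=H^1(\cO_S(\Sigma))=0.
\end{equation}

\subsubsection*{A Calabi-Yau variety containing $S\times T$}
Extend the equation of $S$ to a general section of $L_1$ on $B\times\mathbb F$, and let $Q$ be its zero locus. The two components of $Q$ and their intersection are smooth. This holds off $S$ by Bertini's theorem, and along $S$ because the strata of $S$ are smooth.

Let $T\subset\PP^1\times\PP^{n-3}$ be a smooth divisor of bidegree $(1,n-2)$. It has dimension $n-3$ and $H^*(\cO_T)=\C$. The bundle $\omega_T^{-1}$ is the pullback of $\cO_{\PP^1}(1)$. Let $v_3,v_4$ be general linear coordinates on $\PP^1$, and put
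\[
Y=\{x_3v_3+x_4v_4=0\}\subset Q\times T.
\]
Write $Y=Y_1\cup Y_2$ and $D=Y_1\cap Y_2$. On each stratum of $Q$, the pencil spanned by $x_3,x_4$ has a smooth base locus of codimension two. The corresponding stratum of $Y$ is the fiber product over $\PP^1$ of $T$ with the blow-up of this base locus. For general $v_3,v_4$, the two maps to $\PP^1$ have no common critical value. So $Y_1$, $Y_2$ and $D$ are smooth, and $Y$ is a simple normal crossing variety of dimension $n$.

In $B\times\mathbb F\times T$, the variety $Y$ is cut out by sections of $L_1$ and of $L_2=\cO_B(1)\boxtimes\omega_T^{-1}$. By adjunction, $D$ is anticanonical in each $Y_i$. The bundles $\cO(-1)$ and $\cO(-2)$ are acyclic on $\PP^2$ and $\PP^3$, and $\cO(-3)$ is acyclic on $\PP^3$. So the Koszul complexes give
\begin{equation}\label{eq:koszul}
H^*(\cO_{Y_i})=\C,\qquad H^*(\cO_D)=\C\oplus\C[1-n].
\end{equation}
Since $v_3$ and $v_4$ have no common zero, $G=S\times T$ is a Cartier divisor in $Y$. It is transversal to $D$.

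\subsubsection*{The $d$-semistable model}
Both normal bundles of $D$ are pulled back from $\cO_B(1)$. Take a general quadric in $\PP^4$. It cuts out a smooth divisor in $D$, which is disjoint from $G$ because the quadric misses $o$. Let $X_2$ be the blow-up of $Y_2$ along this divisor, and put $X=Y_1\cup_DX_2$. The normal bundles of $D$ in $X$ are now dual to each other, and $D$ is still anticanonical in both components. Together with \eqref{eq:koszul} and the Mayer-Vietoris sequence, this gives Theorem \ref{thm:sharp}(1).

To see that $X$ is projective, let $\mathcal H$ be sufficiently ample on $Y$, and let $\mathcal E\subset X_2$ be the exceptional divisor. Then $\mathcal H\otimes\cO_B(2)\otimes\cO(-\mathcal E)$ is ample on $X_2$, and it agrees with $\mathcal H|_{Y_1}$ on $D$. We regard $G$ as a divisor in $X$, with inclusion $i:G\to X$.

\subsection{Proof of Theorem \ref{thm:sharp} for \texorpdfstring{$n\ge3$}{n>=3}}
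Choose an ample line bundle $L$ on $X$ such that $\cN=\cO_G(\Gamma\times T)\otimes L$ is globally generated and has no higher cohomology. Define $\fF$ by \eqref{eq:kernel}. Then $H^j(\fF)=0$ for $j<n$, so by Serre duality
\begin{equation}\label{eq:dual}
H^j(\fF^\vee)=0\qquad(j>0).
\end{equation}

\subsubsection*{Proof of {\rm(2)}}
Suppose that $\fF$ extends to an $X_k$ satisfying \eqref{eq:node}. By Lemma \ref{lem:kernel}, $G$ and $\cN$ extend. Since $H^2(\cO_X)=0$, so do $L$ and the pullback of $\cO_{\mathbb F}(e)$. Hence $\cO_G(\Gamma\times T)$ and $\cO_G(\Sigma\times T)$ extend to $G_k$. By \eqref{eq:vanish} and the K\"unneth formula, their canonical sections extend as well.

The first of these sections cuts out a flat deformation $Z_k$ of $Z=\Gamma\times T$ with local equations $xy=q^k$. The second restricts on $Z$ to a section $s$ of $\mathcal M=\cO_G(\Sigma\times T)|_Z$. This section vanishes identically on $Z_2=\Sigma_2\times T$. On $\Gamma_1\times T$ it vanishes to order one along the double locus, because $\lambda$ meets $e$ transversally. But $\mathcal M(Z_{12})|_{Z_2}=\cO_{\PP^1}(-1)\boxtimes\cO_T$ has no nonzero sections. This contradicts Lemma \ref{lem:ghost}.

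\subsubsection*{Proof of {\rm(3)}}
Let $n\ge5$. We first treat the perfect complex $E=i_*\cN$. Its only nonzero local self-Ext sheaves are $\cO_G$ in degree $0$ and $\cO_G(G)=\omega_G$ in degree $1$. For $j\le1$,
\[
H^j(\omega_G)=H^{n-1-j}(\cO_G)^\vee=H^{n-1-j}(\cO_S)^\vee=0,
\]
because $S$ is a surface and $n\ge5$. Hence $i_*$ identifies $\Ext^2_G(\cN,\cN)=H^2(\cO_S)\cong\C^3$ with $\Ext^2_X(E,E)$.

The functor $Li^*i_*$ has a two-step filtration, whose graded pieces on $\cN$ are $\cN$ and $\cN(-G)[1]$. For $a\in H^2(\cO_G)$, both $Li^*i_*a$ and the Atiyah class respect this filtration, and $Li^*i_*a$ acts by $a$ on both pieces. Traces commute with pullback and are additive on filtered complexes \cite[V.3.7]{Il}. Therefore
\[
\sigma_1(i_*a)|_G=a\cdot\big(\at(\cN)-\at(\cN(-G))\big)=a\cdot\at(\omega_G)\in H^3(G,W^1_G),
\]
where $W_G^1$ refers to the log structure induced on $G$.

This log structure is given by a trivialization of $\cT^1_G$, which is unique up to a scalar. So it is pulled back from $S$, and $W^1_G$ is the direct sum of the pullbacks of $W^1_S$ and $\Omega^1_T$. The component of $\sigma_1(i_*a)|_G$ in $H^2(\cO_S)\otimes H^1(\Omega_T^1)$ is $a\otimes\at(\omega_T)$. We have $\at(\omega_T)\neq0$, because $T\to\PP^1$ is not constant. So $\sigma_1$ is injective for $E$.

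Finally, let $\delta\in\Ext^1(E,\fF)$ be the class of \eqref{eq:kernel}. Composition with $\delta$ gives maps
\[
\Ext^2(E,E)\xleftarrow{\ b\mapsto b\delta\ }\Ext^1(\fF,E)\xrightarrow{\ b\mapsto\delta b\ }\Ext^2(\fF,\fF).
\]
The left one is bijective because $H^1(E)=H^2(E)=0$. The right one is bijective by \eqref{eq:dual}. Naturality of the Atiyah class and cyclicity of the trace give $\sigma_1(\delta b)=\pm\sigma_1(b\delta)$. So $\Ext^2(\fF,\fF)\cong\C^3$, and $\sigma_1$ is injective for $\fF$. \qed

\subsection{Proof of Theorem \ref{thm:sharp} for \texorpdfstring{$n=2$}{n=2}}
Let $X_1$ be a del Pezzo surface of degree one. Let $D$ and $\Gamma_1$ be distinct smooth anticanonical curves on it. They meet transversally at one point $o$. Let $X_2$ be obtained from $X_1$ by blowing up $o$, and then the point over $o$ on the strict transform of $D$. Let $\Gamma_2$ be the last exceptional curve, and put $X=X_1\cup_DX_2$.

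The curve $D$ is anticanonical in both rational surfaces, with normal bundles $\cO_D(o)$ and $\cO_D(-o)$. This gives (1). The surface $X_2$ has an ample class in the span of $K_{X_1}$ and the exceptional curves. This class restricts on $D$ to a positive multiple of $o$, so it glues to a positive multiple of $-K_{X_1}$. Thus $X$ is projective.

The curve $G=\Gamma_1\cup\Gamma_2$ is a Cartier divisor. Let $\cN$ be the line bundle on $G$ which is trivial on $\Gamma_1$ and has degree one on $\Gamma_2$. It is generated by its two-dimensional space of sections. Define $\fF$ by \eqref{eq:kernel}. Then $H^1(\fF^\vee)=H^1(\fF)^\vee=0$.

Suppose that $\fF$ extends to an $X_k$ satisfying \eqref{eq:node}. By Lemma \ref{lem:kernel}, $\cN$ extends with all its sections to a line bundle $\cN_k$ on a curve $G_k$. So $R\Gamma(\cN_k)$ is represented by a two-term complex of free $R_k$-modules with zero differential. By duality, the same holds for $\omega_{G_k/R_k}\otimes\cN_k^{-1}$. Hence all sections of $\mathcal M=\omega_G\otimes\cN^{-1}$ extend to $G_k$.

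Now $\mathcal M|_{\Gamma_1}=\cO_{\Gamma_1}(o)$, and $\mathcal M|_{\Gamma_2}$ has degree $-2$. Extend the canonical section of $\cO_{\Gamma_1}(o)$ by zero on $\Gamma_2$. Lemma \ref{lem:ghost} then gives $H^0(\PP^1,\cO(-1))\neq0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BKP} Y.~Bae, M.~Kool, and H.~Park, \emph{Counting surfaces on Calabi-Yau 4-folds I: Foundations}, arXiv:2208.09474.

\bibitem{BLM} R.~Bandiera, E.~Lepri, and M.~Manetti, \emph{$L_\infty$ liftings of semiregularity maps via Chern-Simons classes}, Adv. Math. \textbf{435} (2023), arXiv:2111.12985.

\bibitem{Bl} S.~Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972), 51--66.

\bibitem{Bk} J.~Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes, vol.~50, Amer. Math. Soc., 2010, pp.~311--339.

\bibitem{BF} R.-O.~Buchweitz and H.~Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. \textbf{137} (2003), 135--210.

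\bibitem{CLM} K.~Chan, N.~C.~Leung, and Z.~N.~Ma, \emph{Geometry of the Maurer-Cartan equation near degenerate Calabi-Yau varieties}, J. Differential Geom. \textbf{125} (2023), 1--84.

\bibitem{CM} K.~Chan and Z.~N.~Ma, \emph{Smoothing pairs over degenerate Calabi-Yau varieties}, Int. Math. Res. Not. IMRN (2022), arXiv:1910.08256.

\bibitem{Fe} S.~Felten, \emph{Global logarithmic deformation theory}, Lecture Notes in Math., vol.~2373, Springer, 2025, arXiv:2310.07949.

\bibitem{FFR} S.~Felten, M.~Filip, and H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi \textbf{9} (2021), e7, arXiv:1908.11235.

\bibitem{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. (2) \textbf{118} (1983), 75--114.

\bibitem{GM} P.~Griffiths and J.~Morgan, \emph{Rational homotopy theory and differential forms}, Progr. Math., vol.~16, Birkh\"auser, 1981.

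\bibitem{GS} M.~Gross and B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data, II}, J. Algebraic Geom. \textbf{19} (2010), 679--780.

\bibitem{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math., vol.~239, Springer, 1971.

\bibitem{KN} Y.~Kawamata and Y.~Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties}, Invent. Math. \textbf{118} (1994), 395--409.

\bibitem{La} R.~Lazarsfeld, \emph{Brill-Noether-Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem{Pr} J.~P.~Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma \textbf{12} (2024), arXiv:1208.3111.

\bibitem{Qu} D.~Quillen, \emph{Superconnections and the Chern character}, Topology \textbf{24} (1985), 89--95.

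\bibitem{St} J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~525--563.

\bibitem{VZ} R.~Vakil and A.~Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$}, Geom. Topol. \textbf{12} (2008), 1--95.

\end{thebibliography}

\end{document}
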